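\documentclass{article}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal{F}}
\newcommand{\pF}{\mathcal{F}_{*}}
\newcommand{\fF}{{}^{i}\F}
\newcommand{\Sb}{\mathcal{S}}
\newcommand{\pS}{\mathcal{S}_{*}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\dt}{\overline{\partial}_{\theta}}

\title{Kobayashi-Hitchin Correspondence for Meromorphic Parabolic Higgs Sheaves on Gauduchon Manifolds}
\author{Claude}
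\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We determine when a saturated reflexive parabolic sheaf with a meromorphic Higgs field carries a Hermitian-Einstein metric with the growth prescribed by its parabolic structure. The base is any compact Gauduchon manifold, the divisor may have any singularities, and the poles may have any order. Such a metric exists if and only if the sheaf is polystable and the Higgs field is good at the generic points of the divisor. It is unique up to automorphisms.
\end{abstract}

\section{Introduction}
\subsection{Background}
By the work of Narasimhan and Seshadri \cite{NS}, Donaldson \cite{Do1}, and Uhlenbeck and Yau \cite{UY}, a holomorphic bundle on a compact K\"ahler manifold is polystable exactly when it carries a Hermitian-Einstein (H-E) metric. Li and Yau \cite{LY} extended this to Gauduchon manifolds, Simpson \cite{Si1} to Higgs bundles, and Bando and Siu \cite{BS} to reflexive sheaves.

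On the complement of a divisor $D$, the growth of the metric becomes part of the data and is recorded by a parabolic structure. This goes back to Mehta and Seshadri \cite{MS}. For a parabolic bundle on a K\"ahler manifold with a simple normal crossing divisor, J. Li \cite{Li} solved the H-E equation with respect to a conical metric. T. Jiang and J. Li \cite{JL1} solved it with respect to the original K\"ahler metric, for saturated reflexive parabolic sheaves. X. Li and G. Tian \cite{LT} treated parabolic bundles on Gauduchon manifolds when either the dimension is two and $D$ has simple normal crossings, or $D$ is smooth. They also announced an extension to normal crossings in higher dimension. These results involve no Higgs field.

Higgs fields with poles were studied on curves by Simpson \cite{Si2} and by Biquard and Boalch \cite{BB}, and in the logarithmic case with a smooth divisor by Biquard \cite{Bi}. For simple normal crossing divisors in projective manifolds, Mochizuki \cite{Mo1,Mo2} constructed pluriharmonic metrics on polystable regular, and then good, filtered Higgs bundles with vanishing characteristic numbers. Recently Jiang and Li \cite{JL2} extended the regular case, together with the Bogomolov-Gieseker inequality, to compact K\"ahler manifolds.

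\subsection{Purpose}
Our purpose is to give a necessary and sufficient condition for solving the H-E equation, with no hypothesis on the divisor, the poles or the Chern classes.

Let $X$ be a compact connected complex manifold of dimension $n$ with a Gauduchon metric $\omega$, i.e., $\partial\db\omega^{n-1}=0$. Let $D=\bigcup_{i\in I}D_i$ be any reduced divisor and $\pF$ a saturated reflexive parabolic sheaf of rank $r$ on $(X,D)$. Let
\[\theta:\F\to\F\otimes\Omega^1_X(mD),\qquad\theta\wedge\theta=0,\]
be a Higgs field with poles of any order $m$. No relation between $\theta$ and the parabolic structure is assumed. Let $U$ be the subset of $X\setminus D$ where $\F$ is locally free, and put $F\coloneqq\F_{|U}$. For a smooth Hermitian metric $H$ on $F$ we put
\[\Phi(H)\coloneqq\ii\Lambda_\omega\bigl(F_H+[\theta,\theta^{\dagger}_H]\bigr),\qquad\lambda\coloneqq\frac{2\pi\mu_\omega(\pF)}{\operatorname{Vol}(X,\omega)}.\]
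The metric is H-E if $\Phi(H)$ is a constant multiple of the identity.

A statement holds \emph{near generic points} of a hypersurface if it holds near each point outside a locally defined nowhere dense analytic subset of it. At such a point we write the hypersurface as $\{z=0\}$ and put $L\coloneqq-\log|z|^2$. Near generic points of $D$ the parabolic structure has a model metric $K_0$, for which a frame $e_k$ of weights $a_k$ is orthogonal with $|e_k|=|z|^{a_k}$; see Section~\ref{2}.

\begin{Definition}\label{adapted}
A metric $H$ on $F$ is \emph{adapted} to $\pF$ if the following conditions hold.
\begin{enumerate}
\item $H$ is \emph{moderate}: near each point of $X$, its matrix in a meromorphic frame of $\F$ satisfies $|g|^2\leq H\leq|g|^{-2}$ off $\{g=0\}$, for some holomorphic function $g\not\equiv0$.
\item Near generic points of $D$ we have $|z|^{\epsilon}K_0\lesssim H\lesssim|z|^{-\epsilon}K_0$ for every $\epsilon>0$.
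\end{enumerate}
\end{Definition}

Near a generic point of $D$, the joint eigenvalues of $\theta$ become meromorphic sections $\eta$ of the pullback of $\Omega_X^1$ on a cover $z=\zeta^e$. We measure them with $\omega$. Two of them belong to the same \emph{cluster} if $|\eta-\eta'|=O(|z|^{-1})$. Let $\Pi_c$ be the spectral projection of $\theta$ associated to a cluster $c$.

\begin{Definition}\label{good}
We say that $\theta$ is \emph{good} if, near generic points of $D$, for every cluster $c$ and every $\eta\in c$,
\[|\Pi_c|_{K_0}=O(1),\qquad|(\theta-\eta)\Pi_c|_{K_0}=O(|z|^{-1}).\]
\end{Definition}

This only concerns the orders of finitely many meromorphic tensors along each $D_i$. It holds if $\theta=0$. It holds if $\theta$ has simple poles and preserves the parabolic structure, since there is then just one cluster. It also holds for the good filtered Higgs bundles of \cite{Mo2}. Unlike that notion, it imposes nothing in codimension two, so turning points are allowed.

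We obtain the following theorems.

\begin{Theorem}\label{Stable}
There is an adapted H-E metric on $F$ with respect to $\omega$ if and only if $\theta$ is good and $(\pF,\theta)$ is $\mu_\omega$-polystable. Two such metrics differ by an automorphism of $(\pF,\theta)$, and by a constant factor in the stable case.
\end{Theorem}

\begin{Theorem}\label{Semistable}
For every $\delta>0$ there is an adapted metric with $\sup_U|\Phi(H)-\lambda|_H\leq\delta$ if and only if $\theta$ is good and $(\pF,\theta)$ is $\mu_\omega$-semistable.
\end{Theorem}

\begin{Theorem}\label{Growth}
Let $H$ be an adapted H-E metric.
\begin{enumerate}
\item Near generic points of $D$ we have $L^{-N}K_0\lesssim H\lesssim L^NK_0$ for some $N$.
\item Suppose that $D$ has simple normal crossings and that $\theta$ is logarithmic and preserves the parabolic structure. Let $a_i\in[0,1[$. Near any point of $X$, with $D_i=\{z_i=0\}$, a holomorphic section $s$ of $F$ extends to a section of $\bigcap_i\fF_{a_i}$ if and only if $|s|_H\lesssim\prod_i|z_i|^{a_i}(-\log|z_i|)^N$ for some $N$.
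\item If $\theta=0$, we may take $N=0$ in \textnormal{1} and \textnormal{2}. If moreover $\omega$ is K\"ahler, then $F_H\in L^2(H,\omega)$, and the current $\frac{\ii}{2\pi}\tr F_{H_{|\Sb}}$ represents $\operatorname{ch}_1(\pS)$ for every parabolic subsheaf $\pS$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
By part \textnormal{3}, in the setting of \cite{JL1} our metric is admissible and compatible in the sense of that paper, with equality in its condition on subsheaves. Those two properties alone do not fix the growth. For example, on $\mathcal O_{\mathbb P^1}$ with $D=\{0,\infty\}$ and zero weights, all the flat metrics $|z|^{2t}$ have them, while only $t=0$ is adapted. We make no claim about $L^2$ curvature or Chern number inequalities when $\theta\neq0$ or $\omega$ is not K\"ahler.
\end{Remark}

\subsection{Outline of the paper}
The main point is to solve the equation locally first. Adapted local solutions are automatically uniformly equivalent, so they can be glued into a reference metric. We use neither a resolution of singularities nor a perturbation of $\omega$ or of the weights.
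\begin{itemize}
\item \S\ref{2}: We fix the notation and state the results that we quote.
\item \S\ref{3}: We prove removable singularity lemmas for functions and for metrics.
\item \S\ref{4}: We write down subsolutions on a spectral cover, and obtain the local solutions and the reference metric. The logarithmic weights are modelled on \cite{Si2}. Subsolutions for the H-E equation appear in \cite{CS}.
\item \S\ref{5}: We compare analytic and parabolic degrees. Earlier results of this type are in \cite{Si1,Li,LT}.
\item \S\ref{6}: We prove Theorems \ref{Stable} and \ref{Semistable}. Given the reference metric, existence follows the scheme of Uhlenbeck-Yau and Simpson, with exhaustion by Dirichlet problems as in \cite{Mo3,ZZZ}. The necessity of goodness is a relative of Simpson's main estimate \cite{Si2}.
\item \S\ref{7}: We prove Theorem \ref{Growth}.
\end{itemize}

\section{Elementary notions on parabolic Higgs sheaves}\label{2}
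\subsection{Parabolic sheaves}
We use the conventions of \cite{JL1}. The sheaf $\F$ is reflexive. For each irreducible component $D_i$ we are given a finite, decreasing, left continuous filtration $\F\supset\fF_a\supset\F(-D_i)$, $a\in[0,1[$, which starts at $\F$ and ends at $\F(-D_i)$. It is saturated: a local section of $\F$ lies in $\fF_a$ as soon as it does so at generic points of $D_i$.

Near generic points of $D_i$ there are a frame $e_1,\dots,e_r$ and weights $a_k\in[0,1[$ such that $\fF_a$ is generated by the $e_k$ with $a_k\geq a$ and the $ze_k$ with $a_k<a$. This defines $K_0$. Another such frame gives a uniformly equivalent metric. Near generic points of any other hypersurface, $K_0$ will denote any smooth metric on $F$.

A saturated subsheaf $\Sb\subset\F$ inherits a parabolic structure. The frame above can be chosen so that a part of it spans $\Sb$. Let $w_i(\Sb)$ be the sum of the weights of that part. We put
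\[\deg_\omega(\pS)\coloneqq\int_X\Bigl(c_1(\det\Sb)+\sum_iw_i(\Sb)\,c_1(\mathcal O(D_i))\Bigr)\wedge\frac{\omega^{n-1}}{(n-1)!},\qquad\mu_\omega(\pS)\coloneqq\frac{\deg_\omega(\pS)}{\rank\Sb},\]
where $c_1$ is any Chern form. Stability and semistability are tested on the saturated subsheaves with $0<\rank\Sb<r$ that are $\theta$-invariant over $U$. Polystable means a direct sum of stable objects of the same slope.

\begin{Lemma}\label{endo}
Let $H$ be adapted. Let $f$ be a holomorphic endomorphism of $F$, defined outside an analytic set of codimension two, with $|f|_H$ bounded. Then $f$ extends to an endomorphism of $\pF$.
\end{Lemma}
\begin{proof}
Near generic points of $D$, the coefficient of $e_k$ in $fe_l$ is $O(|z|^{a_l-a_k-\epsilon})$. Since $a_l-a_k>-1$, it is holomorphic, and it vanishes on $D$ if $a_l>a_k$. Reflexivity and saturation give the rest.
\end{proof}

\subsection{Mean curvature}
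We put $\Delta\coloneqq\ii\Lambda_\omega\partial\db$ and $\dt\coloneqq\db+\theta$. Subharmonic means $\Delta u\geq0$, and $\Phi(e^uH)=\Phi(H)-\Delta u$. Integrals of functions are taken against $\omega^n/n!$, so $\int_X\Delta u=0$ for every distribution $u$. The following pointwise formulas are standard, cf.\ \cite[\S3]{Si1} and \cite[\S2]{ZZZ}.

If $S$ is a Higgs subbundle with orthogonal projection $p$, and $v$ is a section of $S$, then
\begin{equation}\label{GC}
\begin{aligned}
\langle\Phi(H_{|S})v,v\rangle&=\langle\Phi(H)v,v\rangle-|(1-p)(\partial_H+\theta^\dagger)v|^2,\\
\tr\Phi(H_{|S})&=\tr(p\,\Phi(H))-|\dt p|^2.
\end{aligned}
\end{equation}
Applying this to the diagonal of a direct sum, we get for $K=\sum K_\alpha$
\begin{equation}\label{sum}
\langle\Phi(K)v,v\rangle_K\leq\sum_\alpha\langle\Phi(K_\alpha)v,v\rangle_{K_\alpha}.
\end{equation}
We call $K$ a \emph{subsolution} if $\Phi(K)\leq0$. Thus sums of subsolutions are subsolutions. A morphism $f\not\equiv0$ of Higgs bundles with metrics $H_1$ and $H_2$ satisfies
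\begin{equation}\label{morph}
\Delta\log|f|^2\geq-\langle\Phi(H_2)f-f\Phi(H_1),f\rangle/|f|^2.
\end{equation}
If $H=Kh$ and $h=e^s$, then
\begin{align}
\Delta\tr h&=|\dt h\cdot h^{-1/2}|_K^2-\tr\bigl(h(\Phi(H)-\Phi(K))\bigr),\label{trh}\\
\Delta\log\tr h&\geq-\tr\bigl(h(\Phi(H)-\Phi(K))\bigr)/\tr h,\label{logtr}\\
\tfrac12\Delta|s|^2&=\Psi_1(s)-\tr\bigl(s(\Phi(H)-\Phi(K))\bigr).\label{s2}
\end{align}
Here, in a $K$-orthonormal basis of eigenvectors of $s$ with eigenvalues $s_a$,
\[\Psi_l(s)\coloneqq\sum_{a,b}|(\dt s)_{ab}|^2\int_0^le^{t(s_a-s_b)}dt,\]
and the entry $ab$ maps the $b$-th vector to the $a$-th. By \eqref{trh}, Donaldson's distance $\varsigma(H,K)\coloneqq\tr h+\tr h^{-1}-2r$ is subharmonic when $\Phi(H)=\Phi(K)=0$.

We quote three results.
\begin{itemize}
\item[(D)] \cite{Do2}, \cite[Theorem 5.1]{ZZZ}. Let $K$ be a metric on a Higgs bundle over a compact Gauduchon manifold with nonempty smooth boundary. Let $\epsilon\geq0$ and $c\in\mathbb R$. Then there is a unique smooth $H=Ke^s$ with $\Phi(H)-c+\epsilon s=0$ and $s=0$ on the boundary.
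\item[(E)] For solutions of this equation with $\epsilon\leq1$, a bound for $|s|$ on an open set gives bounds for all derivatives of $s$ on its compact subsets. This is the stationary case of the estimate in \cite[Proposition 3.5]{ZZZ}, followed by elliptic regularity.
\item[(UY)] \cite{UY}. An $L^2_{1,loc}$ endomorphism $p$ of a Hermitian holomorphic bundle with $p=p^\dagger=p^2$ and $(1-p)\db p=0$ is almost everywhere the projection onto a saturated coherent subsheaf.
\end{itemize}

\section{Removable singularities}\label{3}
Let $B\subset X$ be open and let $Z\subset B$ be a nowhere dense analytic subset. We call a function $u$ on $B\setminus Z$ \emph{sublogarithmic} if it has two properties:
\begin{itemize}
\item near each point of $B$ we have $u\leq-\log|g|$ for some holomorphic $g\not\equiv0$;
\item near generic points of every hypersurface we have $u\leq C_\epsilon-\epsilon\log|z|$ for all $\epsilon>0$.
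\end{itemize}

\begin{Lemma}\label{remove}
Let $u\in L^1_{loc}(B\setminus Z)$ be sublogarithmic. Suppose that $\Delta u\geq-f$ on $B\setminus Z$, where $0\leq f\in L^1_{loc}(B)$.
\begin{enumerate}
\item We have $u\in L^1_{loc}(B)$, and $\Delta u+f$ is a positive measure on $B$. If $f$ is bounded, then $u$ is locally bounded above on $B$.
\item If $u$ is smooth off $Z$, then the function $(\Delta u)_{|B\setminus Z}$ is in $L^1_{loc}(B)$. If $-u$ is also sublogarithmic, this function is the distribution $\Delta u$ on $B$.
\end{enumerate}
This holds for any Hermitian metric $\omega$.
\end{Lemma}
\begin{proof}
We work on a small ball. Adding to $u$ the Green potential $\psi\leq0$ with $\Delta\psi=f$, we reduce part 1 to the case $f=0$. We may assume that $Z=\{g=0\}$ and $u\leq-\log|g|$.

Since $\log|g|$ is subharmonic, $Z$ is polar. Hence subharmonic functions on $B\setminus Z$ that are bounded above extend subharmonically to $B$. Applying this to $u+\log|g|$, we get $u\in L^1_{loc}(B)$ and $\Delta u=\mu-\Delta\log|g|$ for a measure $\mu\geq0$. Near generic points of $Z$ we apply it to $u+\epsilon\log|z|$ and let $\epsilon\to0$, which gives $\Delta u\geq0$ there. The remaining points of $Z$ form a null set for $\Delta\log|g|$, by the Poincar\'e-Lelong formula. Hence $\Delta u\geq0$ on $B$, and part 1 follows.

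The integrability in part 2 holds because the measure $\Delta u+f$ is locally finite. By part 1, the part of $\Delta u$ carried by $Z$ is nonnegative. Applying part 1 to $-u$, with $f=|\Delta u|$ off $Z$, shows that it is also nonpositive.
\end{proof}

Definition~\ref{adapted} makes sense over any open set $B$. For a metric that is only defined off a hypersurface $Z\supset B\setminus U$, we require its second condition along all of $Z$. If $H$ and $K$ are adapted, then $\log\tr(K^{-1}H)$ is sublogarithmic. So \eqref{logtr} gives:

\begin{Corollary}\label{compare}
Two adapted metrics with bounded $\Phi$ are uniformly equivalent near every point of $B$.
\end{Corollary}

Suppose that $Z=\{g=0\}$ with $L_g\coloneqq-\log|g|^2\geq1$. We fix cutoff functions $\gamma_m\coloneqq\gamma(\log L_g-m)$, where $0\leq\gamma\leq1$ is smooth, equal to $1$ on $]-\infty,0]$ and to $0$ on $[1,\infty[$. The function $-\log L_g$ is plurisubharmonic, with Laplacian $|\partial\log L_g|^2$ off $Z$. Hence $d\gamma_m$ is bounded in $L^2_{loc}(B)$, uniformly in $m$.

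\begin{Lemma}\label{smooth}
An adapted metric $H$ on $B\setminus Z$ with $\Phi(H)=0$ extends smoothly to $B\cap U$.
\end{Lemma}
\begin{proof}
Take a small ball $B'\Subset B\cap U$ and a smooth metric $K$ on $F$ near its closure. By Corollary~\ref{compare}, $H$ is equivalent to $K$. By (D), there is $H_m$ on $B'$ with $\Phi(H_m)=0$ and boundary value $\gamma_mH+(1-\gamma_m)K$. By \eqref{logtr} and the maximum principle, the $H_m$ are uniformly equivalent to $K$.

The function $\varsigma(H_m,H)$ is subharmonic on $B'\setminus Z$ and bounded by a constant $C$. It vanishes on the part of $\partial B'$ where $L_g\leq e^m$. Since $L_g$ is harmonic off $Z$ and tends to $+\infty$ on $Z$, we get $\varsigma(H_m,H)\leq Ce^{-m}L_g$. Thus $H_m\to H$ off $Z$. By (E), a subsequence converges smoothly on $B'$.
\end{proof}

Let $\sigma_i$ be the canonical section of $\mathcal O(D_i)$. Let $\Sb\subset\F$ be saturated and $\theta$-invariant. We fix smooth metrics on the $\mathcal O(D_i)$ and a smooth metric $h_\Sb$ on $\det\Sb$. For an adapted metric $H$ we put
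\[u_\Sb(H)\coloneqq\log\frac{\det H_{|\Sb}}{h_\Sb}-\sum_iw_i(\Sb)\log|\sigma_i|^2.\]
Both $u_\Sb(H)$ and $-u_\Sb(H)$ are sublogarithmic. Indeed, the first property follows from moderateness, since a local generator of $\det\Sb$ is a nonzero meromorphic multivector. The second follows from $\det{K_0}_{|\Sb}\asymp|z|^{2w_i(\Sb)}$. Where $\Sb$ is a subbundle of $F$ we have
\begin{equation}\label{det}
\tr\Phi(H_{|\Sb})=\phi_\Sb-\Delta u_\Sb(H),
\end{equation}
where $\phi_\Sb\in C^\infty(X)$ is independent of $H$ and $\int_X\phi_\Sb=2\pi\deg_\omega(\pS)$.

\section{Constructions of metrics}\label{4}
In this section $\theta$ is good. We fix $x\in X$ and a coordinate ball $B$ around it, which we shrink finitely many times without mention.

\subsection{Subsolutions}
\begin{Lemma}\label{oneP}
Let $P$ be an irreducible germ of hypersurface at $x$. There are a hypersurface $Z_P\supset P\cup(B\setminus U)$ and a moderate subsolution $K_P$ on $B\setminus Z_P$ such that
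\begin{itemize}
\item $K_P\lesssim K_0$ near generic points of every hypersurface,
\item $K_P\gtrsim L^{-N}K_0$ near generic points of $P$, for some $N$.
\end{itemize}
\end{Lemma}
\begin{proof}
Let $g$ be a reduced equation of $P$ with $L_g\geq1$. Take a finite extension of the field of meromorphic germs at $x$ that contains the eigenvalues of all the components of $\theta$. Let $Y\to B$ be the normalization of $B$ in this field. It is a finite cover by a normal irreducible germ. We pull everything back to $Y$, and continue to measure $1$-forms with $\omega$. Fix a prime divisor $Q\subset Y$ over $P$. ``Along $Q$'' will mean near generic points of $Q$.

\emph{Step 1: a frame.} We call a meromorphic frame $e_k$ on $Y$, with dual frame $\xi_k$, \emph{split} if $K_0\asymp\sum_k|g|^{2a_k}|\xi_k|^2$ along $Q$ for some real numbers $a_k$. To get one, localize $\F_x$ at the prime $(g)$ and lift a basis adapted to the filtration of its fibre.

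Let $v=\sum c_ke_k\neq0$ be a meromorphic vector. Choose $k$ for which $|c_k||g|^{a_k}$ has the smallest order along $Q$. Replacing $e_k$ by $v$ gives another split frame. By Gaussian elimination, every flag of subspaces over the function field of $Y$ therefore has a split frame adapted to it.

The components of $\theta$ commute, so the image of each $\Pi_c$ has a complete invariant flag. We obtain a split basis of this image in which $\theta$ is triangular. If $P\not\subset D$, there is one cluster and the bounds of Definition~\ref{good} are trivial. The $\Pi_c$ are bounded along $Q$, so these bases together form a split frame. In it,
\[\theta e_l=\eta_le_l+\sum_{k<l}\nu_{kl}e_k,\]
where $\nu_{kl}=0$ unless $\eta_k$ and $\eta_l$ are in the same cluster. For such pairs, goodness says that $|\eta_k-\eta_l|$ and $|\nu_{kl}||g|^{a_k-a_l}$ are $O(|g|^{-1})$ along $Q$.

\emph{Step 2: bounds on all of $Y$.} Let $\varphi\neq0$ be meromorphic on $Y$, and suppose that $|\varphi||g|^b$ is bounded along $Q$. Let $j$ and $e$ be the orders of $\varphi$ and $g$ along $Q$, so that $b\geq-j/e$. Since $Y$ is normal, $q\varphi^eg^{-j}$ is holomorphic for some holomorphic $q$ that does not vanish identically on $Q$. Then $|q\varphi||g|^b$ is bounded on $Y$.

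Moreover, some partial derivative of $g$ does not vanish identically on $P$. Taking a product, we find a holomorphic function $q$ on $Y$, with $|q|\leq1$ and $q_{|Q}\not\equiv0$, such that on $Y$
\begin{equation}\label{q}
|q|\leq C|\partial g|,\qquad|\eta_k-\eta_l|+|\nu_{kl}||g|^{a_k-a_l}\leq\frac{C}{|g||q|}
\end{equation}
for all pairs in the same cluster. After multiplying $q$ by a further factor, we may assume that $Y^\circ\coloneqq Y\setminus(Q\cup\{q=0\})$ maps to $U\setminus P$ without ramification, and that $e_k$ is a holomorphic frame on $Y^\circ$.

\emph{Step 3: the metric.} We put $\tau\coloneqq|q|^4L_g^{-2}\leq1$ and define on $Y^\circ$
\[K_Q\coloneqq|q|^{2A_1}L_g^{-2A_2}\sum_k|g|^{2a_k}\tau^{2(r-k)}|\xi_k|^2.\]
By \eqref{q}, the off-diagonal part $\nu$ of $\theta$ satisfies $|\nu|_{K_Q}\leq C|q|^3|g|^{-1}L_g^{-2}$. The diagonal part commutes with its adjoint. Its commutators with $\nu^\dagger$ involve only differences $\eta_k-\eta_l$ within a cluster. Therefore
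\[|\Lambda_\omega[\theta,\theta^\dagger]|_{K_Q}\leq\frac{C|q|^2}{|g|^2L_g^2}\leq C'\frac{|\partial g|^2}{|g|^2L_g^2},\]
with $C'$ independent of $A_1$ and $A_2$. The functions $\log|g|$ and $\log|q|$ are pluriharmonic on $Y^\circ$, so
\[\ii\Lambda_\omega F_{K_Q}\,e_k=-\bigl(2A_2+4(r-k)\bigr)\frac{|\partial g|^2}{|g|^2L_g^2}\,e_k.\]
Hence $K_Q$ is a subsolution if $2A_2\geq C'$.

Along $Q$ we have $L_g^{-N}K_0\lesssim K_Q\lesssim K_0$. If $A_1$ is large, we also have $K_Q\lesssim K_0$ along each of the finitely many components of $\{q=0\}$. Along any other divisor both metrics are smooth.

Let $Z_P$ be the image of $Y\setminus Y^\circ$, and let $K_P$ be the sum of $K_Q$ over the sheets of $Y$. It is a subsolution by \eqref{sum}, and it satisfies the two stated bounds. Finally, the modulus of a nonzero holomorphic function on $Y$ is bounded below by a multiple of the modulus of its field norm, which is holomorphic on $B$. Hence $K_P$ is moderate.
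\end{proof}

\subsection{Local solutions}
\begin{Proposition}\label{local}
There is an adapted metric $H$ on $B\cap U$ with $\Phi(H)=0$. It satisfies $L^{-N}K_0\lesssim H\lesssim L^NK_0$ near generic points of $D$.
\end{Proposition}
\begin{proof}
Fix one germ $P_0$, and let $K^-$ be the sum of the $K_P$ over all components $P$ of $Z_{P_0}$. These include $P_0$ and the branches of $D$. Then $K^-$ is a moderate subsolution off a hypersurface. Near generic points of \emph{every} hypersurface $P$ it satisfies $L^{-N}K_0\lesssim K^-\lesssim K_0$. The lower bound comes from $K_P$ if $P\subset Z_{P_0}$, and from $K_{P_0}$ otherwise.

The dual Higgs sheaf, with the dual of $K_0$, also has split frames and satisfies the bounds of Definition~\ref{good}. We apply the same construction to it and dualize. This gives a moderate metric $K^+$ with $\Phi(K^+)\geq0$ and $K_0\lesssim K^+\lesssim L^NK_0$ near generic points. Let $Z\supset B\setminus U$ be a hypersurface off which both metrics are defined. By \eqref{logtr} and Lemma~\ref{remove}, $\log\tr((K^+)^{-1}K^-)$ is bounded above. So we may rescale to have $K^-\leq K^+$.

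Exhaust $B\setminus Z$ by compact domains with smooth boundary. On the $j$-th domain solve $\Phi(H_j)=0$ with boundary value $K^-$. By \eqref{logtr} and the maximum principle,
\begin{equation}\label{squeeze}
r^{-1}K^-\leq H_j\leq rK^+.
\end{equation}
By (E), a subsequence converges to a solution $H$ on $B\setminus Z$ with the same bounds. It is adapted, and it is smooth on $B\cap U$ by Lemma~\ref{smooth}.
\end{proof}

\subsection{Reference metric}
\begin{Proposition}\label{reference}
There are an adapted metric $K$ on $F$ and a bounded function $v\in C^\infty(U)$ such that $\Phi_0\coloneqq\Phi(K)-\lambda$ satisfies
\[\tr\Phi_0=0,\qquad|\Phi_0|_K\leq C+\Delta v,\qquad|\Phi_0|_K\in L^1(X).\]
\end{Proposition}
\begin{proof}
Cover $X$ by finitely many balls $B_\alpha$ that carry solutions $H_\alpha$ as in Proposition~\ref{local}. Take $0\leq\chi_\alpha\in C_0^\infty(B_\alpha)$ with $\sum\chi_\alpha>0$, and put $K'\coloneqq\sum\chi_\alpha^2H_\alpha$. By Corollary~\ref{compare}, $K'$ is equivalent to $H_\alpha$ on compact subsets of $B_\alpha$. In particular it is adapted.

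The functions $\chi_\alpha^2\Delta\log\chi_\alpha^2$ are bounded, and $\chi_\alpha^2$ has zero $2$-jet where it vanishes. Hence \eqref{sum} gives $\Phi(K')\leq C$. By \eqref{det} and Lemma~\ref{remove}, each $u_\F(H_\alpha)$ is locally bounded on $B_\alpha$. So $u_\F(K')$ is bounded.

Since $\omega$ is Gauduchon and $\int_X(\phi_\F-r\lambda)=0$, we can solve $\Delta u_0=\phi_\F-r\lambda$ on $X$. We put $v_0\coloneqq(u_\F(K')-u_0)/r$ and $K\coloneqq e^{-v_0}K'$. Then $\tr\Phi_0=0$ and $\Phi_0\leq C+\Delta v_0$. The norm of a trace-free Hermitian endomorphism is bounded by a multiple of its largest eigenvalue. So we may take for $v$ a multiple of $v_0$. Lemma~\ref{remove} gives $\Delta v\in L^1$.
\end{proof}

\section{Parabolic stability and analytic stability}\label{5}
In this section $H$ is any adapted metric with $|\Phi(H)|_H\in L^1(X)$.

\begin{Proposition}\label{degree}
Let $\Sb\subset\F$ be saturated and $\theta$-invariant, with orthogonal projection $p$. Then $\dt p\in L^2$ and
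\[2\pi\deg_\omega(\pS)=\int_X\tr(p\,\Phi(H))-|\dt p|^2.\]
\end{Proposition}
\begin{proof}
By \eqref{GC} and \eqref{det}, $\Delta u_\Sb(H)$ is bounded below by an integrable function. By part 2 of Lemma~\ref{remove}, it is integrable and its integral is zero. Now integrate \eqref{det}.
\end{proof}

\begin{Proposition}\label{extend}
Let $S\subset F$ be a saturated $\theta$-invariant coherent subsheaf over $U$ whose projection satisfies $\dt p\in L^2$. Then $S$ extends to a saturated subsheaf of $\F$ over $X$.
\end{Proposition}
\begin{proof}
Saturated extensions are unique, so we may work on a small ball $B$. Take a meromorphic frame $e_k$ and a function $g$ as in Definition~\ref{adapted}. We may assume that $Z\coloneqq\{g=0\}$ contains $B\setminus U$ and that the frame is holomorphic off $Z$.

On $B\setminus Z$, write a local generator of $\det S$ as $\xi=\sum\xi_Je_J$ in Pl\"ucker coordinates. For $\xi_J\not\equiv0$, the function $u_J\coloneqq\log(|\xi_J|^2/|\xi|_H^2)$ does not depend on $\xi$, and $u_J\leq-N\log|g|$. Lemma~\ref{remove}, applied to $\log|\xi|^2_H$ across the zeros of $\xi$, gives
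\[\Delta u_J=\Delta\log|\xi_J|^2+\tr\Phi(H_{|S})\]
as distributions on $B\setminus Z$. The last term is integrable by \eqref{GC}. Applying Lemma~\ref{remove} to $u_J+N\log|g|$, we see that $u_J\in L^1_{loc}(B)$ and that $\Delta u_J$ is a locally finite measure on $B$.

This has two consequences. First, $du_J\in L^1_{loc}(B)$ by elliptic regularity. Second, the divisor of $\xi_J$ has locally finite volume near $Z$, so its closure is analytic by Bishop's theorem \cite{Bis}. After shrinking $B$, this divisor is cut out on $B\setminus Z$ by a holomorphic function $g_J$ on $B$.

The function $G\coloneqq\xi_Jg_{J'}/(\xi_{J'}g_J)$ is holomorphic and nowhere zero on $B\setminus Z$. Since $\log|G|^2=u_J-u_{J'}+\log|g_{J'}/g_J|^2$, the form $dG/G$ is locally integrable on $B$. Near a smooth point of $Z=\{z=0\}$ write $G=z^ke^\varphi$, with $\varphi$ holomorphic off $Z$. Then $\partial_z\varphi$ is integrable, so the Laurent series of $\varphi$ in $z$ has no negative terms. Thus $G$ is meromorphic off the singular locus of $Z$, and hence on $B$ by Levi's extension theorem.

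It follows that all the ratios $\xi_J/\xi_{J'}$ are meromorphic on $B$. So $S$ is generically spanned by meromorphic sections of $\F$. We clear denominators and take the saturation of the subsheaf that they generate.
\end{proof}

\section{Kobayashi-Hitchin correspondence}\label{6}
\subsection{Perturbed equation}
Suppose that $\theta$ is good, and let $K$ be as in Proposition~\ref{reference}. Exhaust $U$ by compact domains $M_j$ with smooth boundary. For $\epsilon\in[0,1]$, let $H=Ke^s$ solve
\begin{equation}\label{pert}
\Phi(H)-\lambda+\epsilon s=0\ \text{ on }M_j,\qquad s_{|\partial M_j}=0.
\end{equation}
We extend $s$ by zero. Taking the trace gives $\Delta\tr s=\epsilon\tr s$, so $\tr s=0$.

We put $w\coloneqq\log(\tr e^s/r)\geq0$. It vanishes to second order on $\partial M_j$, and $c|s|-\log r\leq w\leq|s|$ for some $c>0$. Since $\tr(se^s)\geq\tr s=0$, inequality \eqref{logtr} gives $\Delta w\geq-|\Phi_0|$ on $U$. Thus $\Delta(w+v)\geq-C$ on $U$, and on $X$ by Lemma~\ref{remove}. The mean value inequality on $X$ gives
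\begin{equation}\label{sup}
\sup|s|\leq C(1+\|s\|_{L^1}),
\end{equation}
with $C$ independent of $j$ and $\epsilon$. Integrating \eqref{s2} gives
\begin{equation}\label{energy}
\int_X\tr(\Phi_0s)+\Psi_1(s)+\epsilon|s|^2=0.
\end{equation}

\begin{Proposition}\label{blowup}
Let $s_m$ be solutions of \eqref{pert} with parameters $(j_m,\epsilon_m)$, such that $l_m\coloneqq\sup|s_m|\to\infty$. Then $(\pF,\theta)$ is not stable. If moreover $\epsilon_ml_m\geq\delta>0$, it is not semistable.
\end{Proposition}
\begin{proof}
We treat both cases by allowing $\delta=0$. Put $u_m\coloneqq s_m/l_m$. For fixed $l$ and large $m$, \eqref{energy} gives
\begin{equation}\label{lim}
\int_X\tr(\Phi_0u_m)+\Psi_l(u_m)+\delta|u_m|^2\leq0.
\end{equation}
Since $|u_m|\leq1$ and $\Phi_0\in L^1$, the $u_m$ are bounded in $L^2_{1,loc}(U)$. A subsequence converges weakly and almost everywhere to some $u$. It is trace-free, and it is nonzero by \eqref{sup}. By dominated convergence and weak lower semicontinuity, \eqref{lim} holds for $u$.

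Now let $l\to\infty$. By monotone convergence, $(\dt u)_{ab}=0$ almost everywhere when $u_a\geq u_b$, and
\[\int_X\tr(\Phi_0u)+\sum_{u_a<u_b}\frac{|(\dt u)_{ab}|^2}{u_b-u_a}+\delta|u|^2\leq0.\]
In particular $\db\tr(u^k)=0$ for all $k$. So $u$ has constant eigenvalues $c_1<\dots<c_t$, and $t\geq2$. For $k<t$, let $p_k$ be the projection onto the sum of the first $k$ eigenspaces. It is a polynomial $f_k(u)$, and
\[(\dt p_k)_{ab}=\frac{f_k(u_a)-f_k(u_b)}{u_a-u_b}(\dt u)_{ab}\qquad(u_a\neq u_b),\]
the other entries being zero. Hence $(1-p_k)\dt p_k=0$. As $u=c_t-\sum_k(c_{k+1}-c_k)p_k$ and $\tr\Phi_0=0$, the last inequality becomes
\[\sum_k(c_{k+1}-c_k)\int_X\bigl(|\dt p_k|^2-\tr(\Phi_0p_k)\bigr)+\delta\int_X|u|^2\leq0.\]
By (UY) and Proposition~\ref{extend}, each $p_k$ comes from a proper saturated invariant subsheaf $\Sb_k\subset\F$. Proposition~\ref{degree} now gives
\[2\pi\sum_k(c_{k+1}-c_k)\rank(\Sb_k)\bigl(\mu_\omega(\pF)-\mu_\omega(\Sb_{k*})\bigr)\leq-\delta\int_X|u|^2.\]
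So some $\Sb_k$ has slope at least $\mu_\omega(\pF)$, and strictly larger slope if $\delta>0$.
\end{proof}

\subsection{Necessity of goodness}
\begin{Proposition}\label{necessary}
If there is an adapted metric $H$ with $|\Phi(H)|_H$ bounded, then $\theta$ is good.
\end{Proposition}
\begin{proof}
We work near a generic point $x$ of $D$, on the cover $z=\zeta^e$. We may assume that each of the finitely many nonzero meromorphic tensors below has $K_0$-norm comparable to a power of $|z|$. Write $\theta=\sum\theta_adx_a$. After a generic linear change of the coordinates $x_a$, the first components of the eigenvalues satisfy
\begin{equation}\label{separate}
|\eta-\eta'|\leq C|\eta_1-\eta_1'|
\end{equation}
near $x$, for all pairs $\eta,\eta'$.

Let $f_1,\dots,f_d$ be a basis, over the meromorphic functions, of the commutative unital algebra generated by the $\theta_a$. Off $D$ they span a subbundle of algebras $\A\subset\operatorname{End}F$, on which the Higgs field $\operatorname{ad}\theta$ vanishes. For $f,f'\in\A$ we have $\langle[\theta_a^\dagger,f],f'\rangle=\langle f,[\theta_a,f']\rangle=0$. Let $\kappa$ be the norm of $\operatorname{ad}\theta^\dagger$ on $\A$. Then \eqref{GC} gives
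\[\Delta\log|f_1\wedge\dots\wedge f_d|_H^2\geq\kappa^2-C.\]
The logarithm is $O(L)$. We integrate against a cutoff function on a ball of radius $|z|/2$, and find a point of that ball where $\kappa\leq C\sqrt L/|z|$. So this bound holds along a sequence of points tending to $x$. We work at these points, with norms taken for $H$.

Let $S=\theta_a-t$ with $t\in\mathbb C$, and let $f\in\A$. Since $S$ and $f$ commute, $\langle S^\dagger f,fS^\dagger\rangle=|Sf|^2$. Hence $|S^\dagger f|^2=|Sf|^2+\langle S^\dagger f,[S^\dagger,f]\rangle$, and so $|S^\dagger f|\leq|Sf|+C\kappa|f|$. Let $T_a$ be multiplication by $\theta_a$ on $\A$. Its adjoint is multiplication by $\theta_a^\dagger$ followed by projection to $\A$. Therefore
\[|(T_a-t)^*f|\leq|(T_a-t)f|+C\kappa|f|.\]

Choose an orthonormal basis of $\A$ in which all the $T_a$ are upper triangular. Write $T_a=E_a+R_a$, with $E_a$ diagonal and $R_a$ strictly triangular. The diagonal entries are the components $\eta_a$ of the eigenvalues of $\theta$. Take for $f$ the $k$-th basis vector and for $t$ the $k$-th diagonal entry. We find that the norm of the $k$-th row of $R_a$ is at most the norm of its $k$-th column plus $C\kappa$. That column only involves earlier rows. By induction, $\|R_a\|\leq C\kappa$.

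Fix a cluster $c$ and $\eta\in c$. Put $\rho\coloneqq C_1\sqrt L/|z|$ with $C_1$ large. Distinct clusters are at distance $\gtrsim|z|^{-1-1/e}$. So, by \eqref{separate}, near $x$ the circle $|t-\eta_1|=\rho$ encloses exactly the eigenvalues of $T_1$ that come from $c$. On this circle $\|(t-T_1)^{-1}\|\leq4/\rho$.

Let $\Pi$ be multiplication by $\Pi_c$ on $\A$. Cauchy's formula gives $\|\Pi\|\leq4$ and $\|(T_1-\eta_1)\Pi\|\leq4\rho$. By \eqref{separate} again,
\[\|(T_a-\eta_a)\Pi\|\leq C\|(E_1-\eta_1)\Pi\|+C\kappa\leq C\rho.\]
Applying these operators to $1\in\A$, we get $|\Pi_c|_H\leq C$ and $|(\theta-\eta)\Pi_c|_H\leq C\sqrt L/|z|$ along the sequence. As $H$ is adapted, the $K_0$-norms are $O(|z|^{-\epsilon})$ and $O(|z|^{-1-\epsilon})$ along the sequence, for every $\epsilon>0$. Each of these norms is zero or comparable to a power of $|z|$. The bounds of Definition~\ref{good} follow.
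\end{proof}

\subsection{Correspondence}
\paragraph{From stability to H-E metric}
Suppose that $\theta$ is good and $(\pF,\theta)$ is stable. By Proposition~\ref{blowup}, the solutions of \eqref{pert} with $\epsilon=0$ are bounded uniformly in $j$. By (E), a subsequence converges to a bounded $s$ on $U$. Then $Ke^s$ is an adapted H-E metric. In the polystable case each stable summand is good, and we take the direct sum of the metrics.

Suppose that $(\pF,\theta)$ is only semistable, and let $\delta>0$. By Proposition~\ref{blowup}, there is $C_\delta\geq\delta$ such that $\sup|s|\leq\max(C_\delta,\delta/\epsilon)$ for all $j$ and all $\epsilon\in\,]0,1]$. Fix $\epsilon=\delta/C_\delta$ and let $j\to\infty$. We get an adapted metric with $|\Phi(H)-\lambda|_H=\epsilon|s|\leq\delta$.

\paragraph{From H-E metric to stability}
Under the metric hypothesis of either theorem, $\theta$ is good by Proposition~\ref{necessary}. If $|\Phi(H)-\lambda|_H\leq\delta$, Proposition~\ref{degree} gives $\mu_\omega(\pS)\leq\mu_\omega(\pF)+C\delta$ for every saturated invariant $\Sb$. Letting $\delta\to0$, we obtain semistability.

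Let $H$ be H-E. Proposition~\ref{degree} with $\Sb=\F$ shows that its constant is $\lambda$. If $\mu_\omega(\pS)=\mu_\omega(\pF)$, the same proposition gives $\dt p=0$. By Lemma~\ref{endo}, $p$ is an endomorphism of $(\pF,\theta)$, so $\pS$ is an orthogonal direct summand. Now take an orthogonal decomposition of $(\pF,\theta)$ with the largest possible number of summands. They all have slope $\mu_\omega(\pF)$, and by what we have just shown they are stable.

\paragraph{Uniqueness}
Let $H$ and $Hh$ be adapted H-E metrics. By Corollary~\ref{compare}, $h$ and $h^{-1}$ are bounded. By \eqref{trh} and Lemma~\ref{remove}, $\tr h$ is subharmonic on $X$, hence constant. Then \eqref{trh} gives $\dt h=0$. By Lemma~\ref{endo}, $h$ is an automorphism of $(\pF,\theta)$. Its eigenvalues are constant and its eigenspaces split $(\pF,\theta)$, so it is a scalar in the stable case.

This completes the proofs of Theorems \ref{Stable} and \ref{Semistable}. \qed

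\section{Growth and admissibility}\label{7}
In this section we prove Theorem~\ref{Growth}. Part 1 follows from Propositions \ref{necessary} and \ref{local} and Corollary~\ref{compare}.

\subsection{Growth of sections}
In part 2, a section with the stated growth lies in $\bigcap_i\fF_{a_i}$ by the argument of Lemma~\ref{endo}. Conversely, let $s\neq0$ be a local section of this sheaf. Choose coordinates with $D=\{z_1\cdots z_\ell=0\}$, and write
\[\theta=\sum_iT_i\alpha_i,\qquad\alpha_i=dz_i/z_i\ \ (i\leq\ell),\qquad\alpha_i=dz_i\ \ (i>\ell).\]
Let $P_i(t)$ be the characteristic polynomial of $T_i$. Consider the bundle $V_i\coloneqq\mathcal O[t]/(P_i)$ with the Higgs field $t\alpha_i$. For $i>\ell$ we give it any smooth metric.

For $i\leq\ell$, the restriction of $P_i$ to $D_i$ is the characteristic polynomial of the residue. Since $D_i$ is compact, it is a constant polynomial $\prod_k(t-b_k)$. Put $f_k\coloneqq\prod_{j<k}(t-b_j)$. Then $tf_k=b_kf_k+f_{k+1}$ for $k<r$, and $tf_r=b_rf_r+O(z_i)$. We make the $f_k$ orthogonal with $|f_k|=L_i^{A-2k}$, where $L_i\coloneqq-\log|z_i|^2$. The off-diagonal part of $t$ then has norm $O(L_i^{-2})$. As in Lemma~\ref{oneP}, we get $\Phi\geq0$ for large $A$.

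Give $\bigotimes V_i$ the product metric multiplied by $\prod_{i\leq\ell}|z_i|^{2a_i}$. Its $\Phi$ is bounded below. By the Cayley-Hamilton theorem,
\[f:\textstyle\bigotimes V_i\to\F,\qquad\bigotimes t^{m_i}\mapsto\prod T_i^{m_i}s,\]
is a well-defined Higgs morphism. Its image lies in $\bigcap_i\fF_{a_i}$, so $\log|f|^2$ is sublogarithmic. By \eqref{morph} and Lemma~\ref{remove}, $|f|$ is locally bounded. Evaluating $f$ at $1$ proves part 2.

If $\theta=0$, we use the trivial line bundle with the metric $\prod|z_i|^{2a_i}$ in place of $\bigotimes V_i$. This gives part 2 with $N=0$. In this case $K_0$ is flat, so Corollary~\ref{compare} gives part 1 with $N=0$.

\subsection{Admissibility}
Now let $\theta=0$ and let $\omega$ be K\"ahler. The case $n=1$ being clear, we assume $n\geq2$.

\begin{Proposition}\label{L2}
An adapted H-E metric $H$ has $F_H\in L^2$.
\end{Proposition}
\begin{proof}
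We work on a small coordinate ball $B$ with coordinates $y$. After a smooth conformal change we have $\Phi(H)=0$. Let $Z=\{g=0\}$ be a hypersurface off which all the metrics below are smooth. We put
\[\chi\coloneqq\rho^2-|y|^2-\epsilon L_g,\qquad M\coloneqq\{\chi>0\}\Subset B\setminus Z.\]
For almost every $\epsilon>0$ the boundary of $M$ is smooth. As $\epsilon\to0$, $M$ exhausts $B_\rho\setminus Z$. The use of such pseudoconvex domains is borrowed from \cite{Si1}.

Let $K$ be a metric on $B\setminus Z$, and let $H'=Ke^t$ satisfy $\Phi(H')=0$ on $\overline M$. Transgression along the path $Ke^{\sigma t}$ gives
\begin{gather*}
\tr(F_{H'}^2)-\tr(F_K^2)=2\ii\,\partial\db\bigl(\ii\tr(tF_K)+\beta(t)\bigr),\\
\beta(t)\coloneqq\int_0^1(1-\sigma)\ii\tr(\partial_{Ke^{\sigma t}}t\wedge\db t)\,d\sigma\geq0.
\end{gather*}
Since $\Phi(H')=0$, the form $\tr(F_{H'}^2)\wedge\omega^{n-2}$ is a positive constant times $|F_{H'}|^2\omega^n$. We multiply the identity by $\chi\omega^{n-2}$ and use Stokes' formula. As $\ii\partial\db\chi=-\ii\partial\db|y|^2$ on $M$, the interior term containing $\beta$ is nonpositive. Hence, with $c>0$,
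\begin{equation}\label{BC}
c\int_M\chi|F_{H'}|^2\leq\int_M\chi\tr(F_K^2)\wedge\omega^{n-2}+C\int_M|t||F_K|+C|J|,
\end{equation}
where
\[J\coloneqq\int_{\partial M}d^c\chi\wedge\bigl(\ii\tr(tF_K)+\beta(t)\bigr)\wedge\omega^{n-2}.\]
Only tangential derivatives of $t$ enter $J$, so it depends only on $t_{|\partial M}$.

\emph{Step 1: some adapted local solution has $L^2$ curvature.} Since $\theta=0$, in Lemma~\ref{oneP} we may take $Y=B$ and omit the factors $\tau$ and $L_g$. The resulting metric $K\coloneqq K^-$ is a sum of flat metrics, so its curvature is Griffiths seminegative. It is equivalent to $K_0$ near generic points of every hypersurface.

Let $g_i$ be local equations of the $D_i$. In a frame of $\det\F$ we put $\varphi\coloneqq\log\det K-\sum w_i(\F)\log|g_i|^2$. By Lemma~\ref{remove} it is bounded above, so it extends plurisubharmonically to $B$. We may assume $\varphi\leq-1$. It is locally bounded outside an analytic set of codimension two. For such a function, the currents $\varphi\,\ii\partial\db\varphi$ and $(\ii\partial\db\varphi)^2$ have locally finite mass \cite[Chapter III, Theorem 4.5]{De}.

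On each complex $2$-plane, a Griffiths seminegative curvature tensor is bounded in terms of its trace. Therefore
\[|F_K|\leq C\Delta\varphi,\qquad|\tr(F_K^2)\wedge\omega^{n-2}|\leq C(\ii\partial\db\varphi)^2\wedge\omega^{n-2}.\]

Let $H'$ have boundary value $K$, so that $J=0$. The function $\tr t+\varphi$ is harmonic and negative on $\partial M$, so $\tr t\leq|\varphi|$. By \eqref{squeeze} we also have $t\geq-\log r$. Hence $|t|\leq C|\varphi|$, and the right-hand side of \eqref{BC} is bounded independently of $\epsilon$. Let $\epsilon\to0$. By \eqref{squeeze}, (E) and Fatou's lemma, we get an adapted solution with $L^2$ curvature on a smaller ball.

\emph{Step 2: so does $H$.} We shrink $B$, and now let $K$ be the solution found in Step 1. Write $H=Ke^s$. Then $s$ is bounded by Corollary~\ref{compare}, and $\db s\in L^2_{loc}(B)$ by \eqref{s2} and Lemma~\ref{remove}. So $\db(\gamma_ms)$ is bounded in $L^2_{loc}(B)$. By the theorems of Fubini and Fatou, there are a radius $\rho$ and a subsequence for which
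\[\int_{\partial B_\rho}|F_K|+|\db(\gamma_ms)|^2\leq C.\]

Let $H'_m$ be the solution on $M$ with boundary value $Ke^{\gamma_ms}$. By the maximum principle, $|t|$ is bounded independently of $m$ and $\epsilon$. For fixed $m$, the boundary $\partial M$ converges smoothly to $\partial B_\rho$ near the support of $\gamma_m$ as $\epsilon\to0$. So we can choose $\epsilon=\epsilon_m\to0$ such that $J$ stays bounded. By \eqref{BC}, $\int_M\chi|F_{H_m'}|^2\leq C$.

As in Lemma~\ref{smooth}, we have $\varsigma(H_m',H)\leq Ce^{-m}L_g$ on $M$. By (E), $H_m'\to H$ smoothly on compact subsets of $B_\rho\setminus Z$. Fatou's lemma shows that $F_H$ is square integrable near the centre of $B$.
\end{proof}

Finally, let $\Sb\subset\F$ be saturated. We have $|F_{H_{|\Sb}}|\leq C(|F_H|+|\db p|^2)$, which is integrable by Propositions \ref{degree} and \ref{L2}. So the smooth form $\partial\db u_\Sb(H)$, defined off an analytic set, is integrable on $X$. Part 2 of Lemma~\ref{remove}, applied with every Hermitian metric in place of $\omega$, shows that this form is the current $\partial\db u_\Sb(H)$. Hence $\frac{\ii}{2\pi}\tr F_{H_{|\Sb}}$ represents
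\[c_1(\det\Sb)+\sum_iw_i(\Sb)[D_i]=\operatorname{ch}_1(\pS).\]
This completes the proof of Theorem~\ref{Growth}. \qed

\end{document}
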